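# A short proof of the classification of planar ℓ₁ double bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Górny and Stefanelli classified the minimizers of the planar $\ell_1$ double-bubble energy among all sets of finite perimeter, for all areas and all interface weights $\eta\in(0,2)$. We give a short proof of their full theorem, including all equality cases. One inequality bounds the energy of an arbitrary configuration from below by a convex combination of two elementary functions, and both functions are minimized by the inequality of arithmetic and geometric means.

## 1. The theorem

Sets are identified up to Lebesgue null sets, and $|\cdot|$ denotes Lebesgue measure on $\mathbb R$ or $\mathbb R^2$. All rectangles and squares have sides parallel to the axes. For a set $S\subset\mathbb R^2$ of finite perimeter, with reduced boundary $\partial^*S$ and outer normal $\nu$, put

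$$
\ell_1(F)=\int_F(|\nu_1|+|\nu_2|)\,d\mathcal H^1\quad(F\subset\partial^*S),\qquad P(S)=\ell_1(\partial^*S).
$$

A *configuration* is a pair $(A,B)$ of disjoint sets of finite perimeter with areas $a=|A|$ and $b=|B|$ in $(0,\infty)$. For a fixed $\eta\in(0,2)$, its energy is

$$
E(A,B)=P(A)+P(B)+(\eta-2)L,\qquad L=\ell_1(\partial^*A\cap\partial^*B).
$$

Throughout we write

$$
\lambda=\eta/2,\qquad \mu=1-\lambda,\qquad M=\sqrt{\frac{a+b}{1+\lambda}},
$$

so that $\lambda,\mu\in(0,1)$. Three types of configuration occur.

* **Type I.** $A$ and $B$ are rectangles sharing a full side of length $M$. The energy is $E_{\rm I}=4\sqrt{(1+\lambda)(a+b)}$.
* **Type II** (only if $b\le\lambda a$). $A$ is a square and $B$ is a rectangle. One side of $B$ has length $\sqrt{b/\lambda}$ and is contained in a side of $A$. The energy is $E_{\rm II}=4\sqrt a+4\sqrt{\lambda b}$.
* **Type III.** $A\cup B$ and $B$ are squares with a common corner. The energy is $E_{\rm III}=4\sqrt{a+b}+4\lambda\sqrt b$.

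Types I and II coincide when $b=\lambda a$. Define

$$
r_{12}=\frac\eta2,\qquad
r_{13}=\frac{8+2\eta-4\sqrt{4+2\eta}}{\eta^2-8-2\eta+4\sqrt{4+2\eta}},\qquad
r_{23}=\left(\frac{4\eta-4\sqrt{2\eta}}{2\eta+\eta^2-2\eta\sqrt{2\eta}-4}\right)^2,
$$

and $\eta_{\rm triple}=1+2\sqrt2-\sqrt{5+4\sqrt2}$.

**Theorem** ([3, Theorem 2.1]). *Let $a\ge b>0$, $r=b/a$ and $\eta\in(0,2)$. The energy attains its minimum among configurations with areas $a,b$, and the minimizers are exactly the following.*

1. *If $\eta\ge\eta_{\rm triple}$: Type III for $r\le r_{23}$, Type II for $r_{23}\le r\le r_{12}$, and Type I for $r\ge r_{12}$.*
2. *If $\eta<\eta_{\rm triple}$: Type III for $r\le r_{13}$, and Type I for $r\ge r_{13}$.*

*At a common endpoint of these ranges, all the types listed there are minimizers.*

### Previous results

For $\eta=1$, the three types were found by Morgan, French and Greenleaf [5], using existence and regularity theory for anisotropic clusters. Wecht, Barber and Tice [6] considered weighted interfaces and obtained the same three types. According to [3], they do not treat the full range of $\eta$ or give the details of the proof.

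Duncan, O'Dwyer and Procaccia [2] gave an elementary proof of minimality for $\eta=1$, among regions bounded by simple rectifiable curves. They distinguish cases by the relative position of the two bounding boxes, modify the sets in each case, and then optimize over three families of shapes.

The theorem as stated is due to Friedrich, Górny and Stefanelli [3], and theirs is the only proof of the full statement that I know. It combines slicing with two propositions and eight lemmas, which cover the different parameter regimes and require sign checks for polynomials in up to four variables.

### What is new

The contribution of this note is the proof. The main new step is inequality (7) below, which holds for every configuration and all values of the parameters. It gives existence, the minimal energy and the equality cases together. The thresholds $r_{ij}$ enter only at the end, when three explicit numbers are compared. No boundedness, connectedness or regularity of the sets is needed.

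Some ingredients are known. Writing a three-phase energy as a positive combination of perimeters is a standard device. The projection bound (3) appears, for bounded sets, in [3, Lemma 4.1], and is reproved here. The product sets $R_S$ are a measure-theoretic version of the bounding boxes in [2]. The functions $G_0$ and $G_1$ correspond to the "kissing rectangles" and "embedded rectangle" families of [2].

The only results used without proof are the two textbook facts in the next section.

## 2. Preliminaries

**Unions** (see [4, Theorem 16.3]). If $A$ and $B$ are disjoint sets of finite perimeter, then $A\cup B$ has finite perimeter. Up to $\mathcal H^1$-null sets, its reduced boundary is $\partial^*A\,\triangle\,\partial^*B$, with the inherited normals. Hence $P(A\cup B)=P(A)+P(B)-2L$, and therefore

$$
E(A,B)=\lambda P(A)+\lambda P(B)+\mu P(A\cup B). \tag{1}
$$

**Slicing** (see [1, Proposition 3.52 and Theorem 3.103]). Let $S$ have finite area and finite perimeter. For almost every $x$, the slice $S_x=\{y:(x,y)\in S\}$ is, up to a null set, a union of a finite number $n(x)$ of disjoint nondegenerate compact intervals, and

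$$
\int_{\partial^*S}|\nu_2|\,d\mathcal H^1=2\int_{\mathbb R}n(x)\,dx .
$$

The same holds for the horizontal slices $S^y$, with $\nu_1$ in place of $\nu_2$.

Define the two projections of $S$ and their product by

$$
X_S=\{x:|S_x|>0\},\qquad Y_S=\{y:|S^y|>0\},\qquad R_S=X_S\times Y_S .
$$

By Fubini's theorem, $S\subset R_S$. Also, $X_{A\cup B}=X_A\cup X_B$ and $Y_{A\cup B}=Y_A\cup Y_B$.

**Lemma.** *If $S$ has finite perimeter and $0<|S|<\infty$, then*

$$
P(S)\ge 2|X_S|+2|Y_S|. \tag{2}
$$

*If equality holds and $S$ is a product set, then $S$ is a rectangle.*

*Proof.* We have $n(x)\ge1$ for almost every $x\in X_S$, and likewise for horizontal slices. This gives (2). If equality holds, almost every slice of positive length is a single interval. For a product set these slices are its two factors. ∎

## 3. Every minimizer is of one of the three types

In this section we do not assume $a\ge b$. Call $(A,B)$ *standard* if $(A,B)$ or $(B,A)$ is of Type I, II or III. Let $E_*$ be the least energy of a standard configuration with areas $a,b$. This is a minimum of finitely many numbers, and it is symmetric in $a$ and $b$.

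**Proposition.** *Every configuration satisfies $E(A,B)\ge E_*$. If equality holds, then $(A,B)$ is standard.*

*Proof.* **Step 1: the main inequality.** Put

$$
W=|X_A|,\qquad w=|X_B|,\qquad p=|X_A\cap X_B|,\qquad q=|Y_A\cap Y_B| .
$$

All projections have finite length by (2), and $W,w>0$. Exchanging the two coordinates if necessary, we may assume $q\le p$. Exchanging the names of $A$ and $B$, which does not change $p$ or $q$, we may also assume $w\le W$. Thus

$$
0\le q\le p\le w\le W .
$$

Apply (2) to the three terms of (1). Since $|X_{A\cup B}|=W+w-p$ and $|Y_{A\cup B}|=|Y_A|+|Y_B|-q$, we get

$$
\tfrac12E(A,B)\ \ge\ W+\frac{|R_A|}{W}+w+\frac{|R_B|}{w}-\mu(p+q). \tag{3}
$$

Since $(w-p)(w-q)\ge0$ and $pq=|R_A\cap R_B|$, we have

$$
p+q\ \le\ w+\frac{|R_A\cap R_B|}{w}. \tag{4}
$$

Substituting (4) in (3) gives

$$
\tfrac12E(A,B)\ \ge\ W+\frac{|R_A|}{W}+\lambda w+\frac{\lambda|R_B|+\mu|R_B\setminus R_A|}{w}. \tag{5}
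$$

Let $\theta=|B\cap R_A|/b\in[0,1]$. The set $R_A$ contains the disjoint sets $A$ and $B\cap R_A$, and $R_B$ contains $B$. Hence

$$
|R_A|\ge a+\theta b,\qquad |R_B|\ge b,\qquad |R_B\setminus R_A|\ge(1-\theta)b. \tag{6}
$$

Insert (6) in (5) and use $\lambda+\mu(1-\theta)=(1-\theta)+\theta\lambda$. The result is

$$
\boxed{\ \tfrac12E(A,B)\ \ge\ (1-\theta)\,G_0(W,w)+\theta\,G_1(W,w),\ } \tag{7}
$$

where

$$
G_0(W,w)=W+\frac aW+\lambda w+\frac bw,\qquad
G_1(W,w)=W+\frac{a+b}{W}+\lambda\Big(w+\frac bw\Big).
$$

**Step 2: minimizing $G_0$ and $G_1$ on $\{0<w\le W\}$.** We use only that $x+k^2/x\ge2k$ for $x,k>0$, with equality exactly at $x=k$.

* If $b\le\lambda a$, then $G_0\ge\frac12E_{\rm II}$, with equality exactly at $W=\sqrt a$, $w=\sqrt{b/\lambda}$.

* If $b>\lambda a$, put $\delta=(b-\lambda a)/(1+\lambda)>0$. Then $a=M^2-\delta$ and $b=\lambda M^2+\delta$, so
$$
G_0=\Big(W+\frac{M^2}{W}\Big)+\lambda\Big(w+\frac{M^2}{w}\Big)+\delta\Big(\frac1w-\frac1W\Big)\ \ge\ 2(1+\lambda)M=\tfrac12E_{\rm I},
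$$
with equality exactly at $W=w=M$.

* In both cases $G_1\ge\frac12E_{\rm III}$, with equality exactly at $W=\sqrt{a+b}$, $w=\sqrt b$.

Each of these minima is half the energy of a standard configuration with areas $a,b$. So (7) gives $E(A,B)\ge E_*$.

**Step 3: equality.** Suppose $E(A,B)=E_*$. Since $\lambda,\mu>0$, equality holds in (4), in (6), and in (2) for each of $A$, $B$ and $A\cup B$. We read off the consequences.

* Equality in (2), together with $2L=P(A)+P(B)-P(A\cup B)$, gives $L=p+q$.
* Equality in (4), together with $q\le p\le w$, gives $p=w$. That is, $X_B\subset X_A$.
* Equality in (6) gives $R_A=A\cup(B\cap R_A)$ and $R_B=B$. By the Lemma, $B$ is a rectangle of width $w$.

Moreover, $(W,w)$ minimizes $G_0$ if $\theta<1$, and it minimizes $G_1$ if $\theta>0$. It cannot minimize both, because by Step 2 the first requires $W^2<a+b$ and the second requires $W^2=a+b$. Hence $\theta\in\{0,1\}$.

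*If $\theta=0$,* then $A=R_A$, so by the Lemma $A$ is a rectangle of width $W$. The rectangles $A$ and $B$ are disjoint and $X_B\subset X_A$, so one lies above the other. They touch, because $L\ge w>0$. Thus a horizontal side of $B$ is contained in a horizontal side of $A$. With the values of $W$ and $w$ from Step 2, this is Type II if $b\le\lambda a$ and Type I if $b>\lambda a$.

*If $\theta=1$,* then $A\cup B=R_A$, which is a rectangle by the Lemma. Since $W=\sqrt{a+b}$ and $w=\sqrt b$, both $A\cup B$ and $B$ are squares. From $B\subset R_A$ we get $p=q=w$, so $L=2w$. Each side of $B$ either lies on the boundary of the large square or contributes $w$ to $L$. So exactly two sides of $B$ lie on that boundary. They are not opposite sides, because $w<W$. Hence $B$ sits in a corner, and this is Type III. ∎

## 4. Proof of the Theorem

By the Proposition, the minimum is attained, and the minimizers are exactly the standard configurations of least energy. It remains to compare these energies when $a\ge b$.

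**The labels.** If $(B,A)$ is of Type I, so is $(A,B)$. The pair $(B,A)$ cannot be of Type II, since that requires $a\le\lambda b$. If $(B,A)$ is of Type III, its energy is

$$
4\sqrt{a+b}+4\lambda\sqrt a\ \ge\ 4(1+\lambda/2)\sqrt{a+b}\ >\ E_{\rm I}.
$$

So we need only consider the three types for $(A,B)$ itself.

**Pairwise comparison.** Dividing their energies by $4\sqrt a$ gives

$$
e_1=\sqrt{(1+\lambda)(1+r)},\qquad e_2=1+\sqrt{\lambda r},\qquad e_3=\sqrt{1+r}+\lambda\sqrt r .
$$

Type II exists only for $r\le\lambda=r_{12}$. Put $s=\sqrt{1+\lambda}$ and $c=\sqrt\lambda-\lambda\in(0,1)$. Then

$$
r_{13}=\frac{4(s-1)^2}{4(s^2-1)^2-4(s-1)^2}=\frac1{s(s+2)},\qquad
r_{23}=\Big(\frac{-8c}{4c^2-4}\Big)^2=\Big(\frac{2c}{1-c^2}\Big)^2 .
$$

We also have the identities

$$
\begin{aligned}
e_1^2-e_2^2&=(\sqrt\lambda-\sqrt r)^2,\\
e_3-e_1&=(s-1)\big((s+1)\sqrt r-\sqrt{1+r}\big),\\
e_3-e_2&=\sqrt{1+r}-(1+c\sqrt r).
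\end{aligned}
$$

The first shows that Type II is strictly better than Type I for $r<\lambda$. At $r=\lambda$ the two types coincide. Comparing squares in the other two identities gives

$$
\operatorname{sgn}(e_3-e_1)=\operatorname{sgn}(r-r_{13}),\qquad
\operatorname{sgn}(e_3-e_2)=\operatorname{sgn}(r-r_{23}). \tag{8}
$$

**The triple point.** At $r=\lambda$ we have $e_1=e_2$. So by (8), $\lambda-r_{13}$ and $\lambda-r_{23}$ have the same sign. This is the sign of

$$
\lambda s(s+2)-1=\big(\lambda+\sqrt{1+\lambda}\big)^2-2 .
$$

The right side is strictly increasing in $\lambda$ and has a zero in $(0,1)$. That zero satisfies $1+\lambda=(\sqrt2-\lambda)^2$, or $\lambda^2-(1+2\sqrt2)\lambda+1=0$. It therefore equals $\eta_{\rm triple}/2$.

If $\eta\ge\eta_{\rm triple}$, then $r_{13},r_{23}\le\lambda$. For $r>\lambda$, (8) shows that only Type I is optimal. For $r\le\lambda$, the comparison is between Types II and III, and by (8) it is decided by the sign of $r-r_{23}$. This proves part 1.

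If $\eta<\eta_{\rm triple}$, then $r_{13},r_{23}>\lambda$. For $r\le\lambda$, (8) shows that only Type III is optimal. For $r>\lambda$, the comparison is between Types I and III, and by (8) it is decided by the sign of $r-r_{13}$. This proves part 2. ∎
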